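# Network Inspection with Heterogeneous Imperfect Detectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** A defender randomizes the placement of detectors on a network in order to catch several simultaneous attacks. We study this game when each detector has its own range, detection probability and cost, and components differ in criticality. Unless P = NP, the undetected damage cannot be approximated within any factor, and the detection rate cannot be approximated beyond $1-1/\mathrm e$. We prove that both barriers vanish, on every network, once ranges are multiplied by an absolute constant. For each fixed $\varepsilon>0$, a polynomial-time algorithm finds a strategy that never exceeds the budget and is optimal up to an $\varepsilon$ fraction of the largest possible damage. If the budget need only hold on average, the damage is within a factor $1+\varepsilon$ of optimal, up to an exponentially small term. Both results rest on a primal-dual algorithm that matches the optimum of any priced covering problem with metric balls, additive intensities and monotone penalties, after enlarging the balls by a constant factor.

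## 1. Introduction

Operators of water, gas and power networks watch for sabotage with far fewer detectors than components. An adversary can learn a fixed placement and strike elsewhere, so the detectors are moved on a random schedule. Dahan et al. (2022) modeled this situation as a zero-sum game and built schedules from set covers and set packings. They closed by asking how to handle unequal detection rates and unequal criticalities.

Such differences are common. One instrument may sense a burst from far away but often miss it, while another is reliable only at short distance. This leads to our question: *can a near-optimal schedule be computed efficiently when detectors differ in range, reliability and cost?*

Taken literally, the answer is no, because the game contains the maximum coverage problem. The answer changes if we allow a constant factor in the ranges, as is customary for $k$-center problems. Equivalently, the computed schedule uses the true ranges and is compared with the best schedule for ranges that are shorter by a constant factor.

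### 1.1. Main Contributions

Table 1 lists our guarantees. Here $b_1$ is the budget, $U^*$ is the value of the game with the original ranges, and $W$ is the largest damage an attack can cause. The input size is $N$, and $p_{\min}$ is the smallest detection probability.

**Table 1.** Guarantees of the computed inspection strategies.

| Result | Range factor | Budget used | Undetected damage | Running time |
|---|---|---|---|---|
| Theorem 2 | 81 | $b_1$ on average | $(1+\varepsilon)U^*+\delta W$ | $\mathrm{poly}(N,1/\varepsilon,\log(1/\delta))$ |
| Theorem 3(i), unit costs | 5265 | $b_1+O(\log(1/\delta)/p_{\min})$ always | $(1+\varepsilon)U^*+\delta W$ | $\mathrm{poly}(N,1/\varepsilon,\log(1/\delta))$ |
| Theorem 3(ii) | 5265 | $b_1$ always | $U^*+\varepsilon W$ | polynomial for fixed $\varepsilon$ |
| Proposition 1, equal ranges | 3 | $b_1$ always | $U^*+\delta W$ | $\mathrm{poly}(N,\log(1/\delta))$ |

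The range factors do not depend on the network, the attack budget, the accuracy, or the number of distinct ranges and probabilities. A factor of at least 3 is necessary (Proposition 2).

The main technical result is Theorem 1 in Section 3. It solves the defender's response problem when detectors are priced rather than budgeted. Each component receives a cost share for every distance scale and every level of protection that longer-range detectors might supply. We make these shares monotone in the level. Solutions designed for different levels can then be joined at no extra cost. Section 4 converts prices into budgets. All proofs appear in the supplementary material.

### 1.2. Related Work

Milošević et al. (2023) added criticalities to the game of Dahan et al. (2022). Bahamondes and Dahan (2024) added location-specific detection probabilities. They allow arbitrary monitoring sets, and their polynomial-time guarantee on undetected attacks depends on the curvature of the instance. For detected attacks, submodularity yields the ratio $1-1/\mathrm e$ (Krause et al. 2011), which is tight (Feige 1998).

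Guarantees with enlarged ranges go back to Hochbaum and Shmoys (1986). For perfect detectors of one range, Harris et al. (2019) studied lotteries, and Chakrabarty and Negahbani (2019) treated general constraints. Proposition 1 adapts this line of argument to imperfect detectors.

Chakrabarty et al. (2020) introduced the non-uniform $k$-center problem, which has perfect detectors and a separate budget for each range. After work by Jia et al. (2022) and Inamdar and Varadarajan (2022), a constant factor for any fixed number of ranges was obtained by Inamdar, Lochet and Panolan, as reported by Blauth and Prüßner (2026, Section 1.3). Our results are incomparable with theirs, since we have one budget but arbitrarily many ranges and imperfect detection. Fault-tolerant covering (Bhowmick et al. 2021, Chakrabarty et al. 2024) counts the detectors near a component, but gives all of them the same strength.

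With perfect detection, an enlarged detector makes nearby shorter-range detectors redundant. This fails for us, because a weak long-range detector cannot replace a strong short-range one. To our knowledge, no earlier result removes the loss in detection for arbitrary ranges and probabilities together.

We borrow several tools:

- Lemma 2 is a variant of the tree reduction of Chakrabarty et al. (2020). Clustering repeatedly to serve several requirements also appears in Anegg et al. (2022).
- Dual ascent followed by greedy pruning is due to Jain and Vazirani (2001), and was applied to balls by Charikar and Panigrahy (2004).
- Lemma 7 uses the gasoline argument, as in Berger et al. (2011).
- Lemma 1 is the ellipsoid method with approximate separation (Carr and Vempala 2002).

## 2. Problem Description

### 2.1. Defender and Attacker Models

Let $\mathcal E$ be a set of components and $\mathcal V$ a set of $n$ candidate detectors. All of them are placed in a finite metric space with distance $d$, such as the shortest-path metric of a pipe network. Detector $i$ has a range $r_i>0$, a detection probability $p_i\in(0,1]$, and a positive integer cost $c_i$ written in unary. Component $e$ has a criticality $\omega_e\ge0$. All data are rational, and we write $c(S)=\sum_{i\in S}c_i$, and likewise for other weights.

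With ranges multiplied by $\kappa\ge1$, detector $i$ monitors the set
$$\mathcal C_i^\kappa=\{e\in\mathcal E: d(i,e)\le\kappa r_i\}.$$
When no factor is mentioned, $\kappa=1$. Detectors fail independently. Under a deployment $S\subseteq\mathcal V$, an attack on $e$ therefore escapes with probability
$$u_e^\kappa(S)=\prod_{i\in S:\ e\in\mathcal C_i^\kappa}(1-p_i).$$

The defender chooses a distribution $\sigma$ over deployments. The attacker targets at most $b_2\geq 1$ components. The worst-case undetected damage is
$$U^\kappa(\sigma)=\max_{|T|\le b_2}\ \sum_{e\in T}\omega_e\,\mathbb E_{S\sim\sigma}[u_e^\kappa(S)].$$
We set $W=\max_{|T|\le b_2}\omega(T)$ and assume $W>0$.

### 2.2. Network Inspection Problem

Given an integer budget $b_1\le c(\mathcal V)$, a strategy is *feasible* if every deployment in its support costs at most $b_1$. The value of the game is
$$U^*=\min\{U^1(\sigma):\sigma\text{ feasible}\}.$$

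We also consider the sizing problem $(\mathcal P)$. It asks for the least budget $b^*(\alpha)$ with which a feasible strategy detects an attack on each component with probability at least $\alpha$. Such a strategy has expected detection rate at least $\alpha$ against every attack.

**Example 1.** Take three unit-weight components and unit costs. One detector monitors all three components with probability $0.5$. Each component also has a private detector with probability $0.9$. The best detected weights for budgets 1, 2 and 3 are $1.5$, $1.95$ and $2.7$. The long-range detector is used for the first two budgets and dropped for the third. The values are not concave in the budget, so pricing alone cannot enforce a budget.

## 3. Game-Theoretic Analysis

### 3.1. Zero-Sum Game

Let $Q=\{\rho\in[0,1]^{\mathcal E}:\sum_e\rho_e\le b_2\}$ be the polytope of attack probabilities. For $\rho\in Q$, put $\pi_e=\omega_e\rho_e$. Since $Q$ has integral vertices, $U^\kappa(\sigma)=\max_{\rho\in Q}\pi\cdot\mathbb E_\sigma[u^\kappa(S)]$. Every $\rho\in Q$ satisfies
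$$\sum_e\pi_e\le W,\qquad \min_{c(O)\le b_1}\pi\cdot u^1(O)\le U^*\le W.\tag{1}$$

The next lemma, applied to the vectors $(\omega_eu_e^\kappa(S))_e$, shows that it suffices to respond well to each $\pi$.

**Lemma 1.** *Let $Q$ be a nonempty rational polytope given by inequalities. Suppose a routine returns, for each rational $\rho\in Q$, a vector $x(\rho)$ with $\rho\cdot x(\rho)\le V$, where $V$ may be unknown. Suppose the encoding length of $x(\rho)$ is polynomially bounded, independently of $\rho$. For any $\zeta>0$, one can find a convex combination $\bar x$ of returned vectors with $\max_{\rho\in Q}\rho\cdot\bar x\le V+\zeta$. The time and the number of calls are polynomial in the input size and $\log(1/\zeta)$.*

We next replace probabilities by additive integer *intensities*. Given $\varepsilon,\xi\in(0,1/2]$, let $z=(1+\varepsilon/(4n))^{-1}$, and let $A$ be the least integer with $z^A\le\xi$. Thus $A=O(n\varepsilon^{-1}\log(1/\xi))$. Let $\ell_i$ be the least integer in $\{1,\dots,A\}$ with $z^{\ell_i}\le1-p_i$, or $A$ if there is none. Define
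$$L_e^\kappa(S)=\sum_{i\in S:\ e\in\mathcal C_i^\kappa}\ell_i,\qquad \phi(a)=\begin{cases}z^a&\text{if }a<A,\\0&\text{if }a\ge A.\end{cases}$$
Then, as checked in Section EC.1,
$$\phi(a)\le z^a\le\phi(a)+\xi,\qquad \phi(L_e^\kappa(S))\le u_e^\kappa(S)\le(1+\varepsilon)\big(\phi(L_e^\kappa(S))+\xi\big).\tag{2}$$

### 3.2. Nested Partitions

Rescale distances so that every range exceeds 1, and put $R_j=4^j$. The following lemma organizes one or two given deployments along a single hierarchy.

**Lemma 2.** *Let $q\in\{1,2\}$, $\kappa\ge1$ and $S_1,\dots,S_q\subseteq\mathcal V$. Define the scale of $i\in S_l$ as the least $j\equiv l\pmod q$ with $R_j\ge\kappa r_i$, and let $J$ be at least the largest scale. In polynomial time one can find partitions $\mathcal Z_1,\dots,\mathcal Z_J$ of $\mathcal E$, each refining the next, and a head $v(Z)\in Z$ for each part, with the properties below.*

*For $Z\in\mathcal Z_j$ and $l\equiv j\pmod q$, let $D(Z)$ be the set of detectors $i\in S_l$ of scale $j$ with $v(Z)\in\mathcal C_i^\kappa$. Let $Z_j(e)$ be the part of $\mathcal Z_j$ containing $e$.*

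*(a) Each $e\in Z\in\mathcal Z_j$ satisfies $d(e,v(Z))\le4R_j$.*

*(b) For each $j$, the sets $D(Z)$ with $Z\in\mathcal Z_j$ are pairwise disjoint.*

*(c) For all $e$ and $l$, we have $\sum_{j\equiv l}\ell(D(Z_j(e)))\ge L_e^\kappa(S_l)$.*

Parts at different scales are treated as distinct even when they are equal as sets. In words, each detector can be dedicated to a single part without lowering the intensity at any component.

### 3.3. The Priced Response Problem

Call $g_e:\mathbb Z_{\ge0}\to\mathbb Q_{\ge0}$ a *penalty* if it is nonincreasing and constant from $A$ onward. It need not be convex. For instance, it may express that $e$ needs three detectors.

**Theorem 1.** *Given prices $\lambda_i\ge0$, intensities $\ell_i\in\{1,\dots,A\}$ and penalties $g_e$, one can compute, in time polynomial in the input size and $A$, a deployment $S$ such that*
$$\lambda(S)+\sum_e g_e(L_e^{81}(S))\ \le\ \min_{O\subseteq\mathcal V}\Big\{\lambda(O)+\sum_e g_e(L_e^1(O))\Big\}.$$

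The proof has three steps. Throughout, the scale of detector $i$ is the least $j$ with $R_j\ge r_i$, and $J$ is the largest scale.

**Step 1: Monotone cost shares.** For $v\in\mathcal E$, let $B_j(v)=\{e\in\mathcal E:d(e,v)\le4R_j\}$. For $t\in\{0,\dots,A\}$, let $\Lambda_j(v,t)$ be the least price of a set of scale-$j$ detectors that all monitor $v$ and have total intensity at least $t$. It is infinite if no such set exists, and a knapsack recursion computes it.

The share $y_j(e,a)$ is what $e$ pays for its penalty and for detectors of scale at most $j$, if larger scales already supply intensity $a$. We start from $y_0(e,a)=g_e(a)$.

**Lemma 3.** *One can compute shares $y_j(e,a)\ge0$, constant in $a$ from $A$ onward, with the following properties for $j=1,\dots,J$.*

*(S1) The share $y_j(e,a)$ is nonincreasing in $a$.*

*(S2) For all $v$, $a$ and $t$,*
$$\sum_{e\in B_j(v)}\big(y_j(e,a)-y_{j-1}(e,a+t)\big)^+\le\Lambda_j(v,t).$$

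*(S3) For all $e$ and $a$, there is a pair $(v,t)$ such that $e\in B_j(v)$, (S2) is tight at $(v,a,t)$, and $y_j(e,a)\ge y_{j-1}(e,a+t)$.*

**Step 2: A lower bound.** Constraint (S2) covers only the case in which all components near $v$ receive the same intensity from larger scales. Lemma 2 shows that this is enough.

**Lemma 4.** *Every $O\subseteq\mathcal V$ satisfies $\sum_e y_J(e,0)\le\lambda(O)+\sum_e g_e(L_e^1(O))$.*

**Step 3: Rounding from the largest scale down.** We maintain a *level* $a_j(e)$, which is the intensity promised to $e$ by scales above $j$.

> **Rounding Procedure.** Set $a_J(e)=0$ for all $e$. For $j=J,\dots,1$:
>
> 1. For each $e$, let $a^+(e)=\max\{a_j(f):d(e,f)\le8R_j\}$. Take $(v_e,t_e)$ from (S3) for $e$ and $a^+(e)$. Put $h(e)=a^+(e)+t_e$.
> 2. Scan the components by nonincreasing $h$. Make $e$ a *leader* if $B_j(v_e)$ is disjoint from $B_j(v_{e'})$ for every earlier leader $e'$.
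> 3. For each leader $e$, buy a set $D_e$ attaining $\Lambda_j(v_e,t_e)$. Call $f\in B_j(v_e)$ a *payer* of $e$ if $y_j(f,a^+(e))>y_{j-1}(f,h(e))$.
> 4. Set $a_{j-1}(f)=h(e)$ if $f$ is a payer of $e$. Set $a_{j-1}(f)=h(f)$ if $f$ is not a payer.
>
> Return the set $S$ of all detectors bought.

Each component adopts the highest level found nearby. By (S1), this can only lower the shares that it and its neighbors are charged. The promise is kept by enlarging ranges, and the enlargements over all scales form a geometric series.

**Lemma 5.** *The output satisfies $\lambda(S)+\sum_e g_e(L_e^{81}(S))\le\sum_e y_J(e,0)$.*

Lemmas 3, 4 and 5 together prove Theorem 1.

## 4. Solution of the Network Inspection Problem

### 4.1. Price-Based Solution

For penalties $g_e$ and an integer $k\ge0$, let
$$\mathrm{OPT}(k)=\min_{c(O)\le k}\ \sum_e g_e(L_e^1(O)),\qquad M(Y)=\sum_e g_e(L_e^{81}(Y)).$$
A bisection on the price of a unit of budget gives the following.

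**Lemma 6.** *For any $\zeta>0$, one can compute deployments $Y_1,Y_2$ and $\theta\in[0,1]$ with*
$$(1-\theta)c(Y_1)+\theta c(Y_2)\le k,\qquad(1-\theta)M(Y_1)+\theta M(Y_2)\le\mathrm{OPT}(k)+\zeta.$$
*The time is polynomial in the input size, $A$ and $\log(1/\zeta)$.*

**Theorem 2.** *Let $\varepsilon,\delta\in(0,1/2]$. In time polynomial in $N$, $1/\varepsilon$ and $\log(1/\delta)$, one can compute a strategy $\sigma$ with*
$$\mathbb E_\sigma[c(S)]\le b_1\qquad\text{and}\qquad U^{81}(\sigma)\le(1+\varepsilon)U^*+\delta W.$$

### 4.2. Refinement Procedure

A defender who owns $b_1$ detectors needs the budget to hold in every deployment. We therefore splice $Y_1$ and $Y_2$ into one deployment. Lemma 2 gives an order of the components in which every detector serves an interval. We use $Y_2$ on a cyclic interval and $Y_1$ elsewhere, so the extra cost arises only at the endpoints.

Let $\chi$ be the largest cost of a set of detectors whose intensity is below $A$ after one suitable member is removed. Since $\ell_i\le A$,
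$$\chi\le2A\max_i(c_i/\ell_i).\tag{3}$$

**Lemma 7.** *Within the time bound of Lemma 6, one can compute a deployment $S$ with*
$$c(S)\le k+3\chi\qquad\text{and}\qquad\sum_e g_e(L_e^{5265}(S))\le\mathrm{OPT}(k)+\zeta.$$

To remove the excess $3\chi$, we give up a few detectors with a large ratio $c_i/\ell_i$ and guess the other detectors of that kind. The guessed set has small total intensity, but it may contain many weak detectors. The next lemma replaces it by a set drawn from a short list.

**Lemma 8.** *Let $\mathcal V_1\subseteq\mathcal V$, and let $H\ge\tau\ge1$ be integers. In time $(NH)^{O((H/\tau)^2)}$, one can compute a list of subsets of $\mathcal V_1$ with the following property. For every $G\subseteq\mathcal V_1$ with $\ell(G)\le H$, some listed $G'$ satisfies $c(G')\le c(G)$ and $L_e^3(G')\ge L_e^1(G)-2\tau$ for all $e$.*

**Theorem 3.** *Let $\varepsilon,\delta\in(0,1/2]$.*

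*(i) Suppose all costs equal 1. In time polynomial in $N$, $1/\varepsilon$ and $\log(1/\delta)$, one can compute a strategy with $U^{5265}(\sigma)\le(1+\varepsilon)U^*+\delta W$ whose deployments each have at most $b_1+3\lceil\ln(5/\delta)/p_{\min}\rceil$ detectors.*

*(ii) For arbitrary costs, one can compute a feasible strategy with $U^{5265}(\sigma)\le U^*+\varepsilon W$ in time $(N/\varepsilon)^{O(\varepsilon^{-4}\log^2(1/\varepsilon))}$.*

This also answers the sizing problem $(\mathcal P)$. Take $\omega\equiv1$ and $b_2=1$, and apply part (ii) for $b_1=0,1,2,\dots$ until the output has $U^{5265}(\sigma)\le1-\alpha+\varepsilon$. The search stops at a budget of at most $b^*(\alpha)$. With enlarged ranges, the resulting strategy detects an attack on each component with probability at least $\alpha-\varepsilon$.

### 4.3. Equal Ranges and a Lower Bound

When all ranges coincide, the best range factor can be determined exactly. Probabilities, costs and criticalities remain arbitrary.

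**Proposition 1.** *If all ranges are equal, a feasible strategy with $U^3(\sigma)\le U^*+\delta W$ can be computed in time polynomial in $N$ and $\log(1/\delta)$.*

**Proposition 2.** *Fix $1\le\kappa<3$ and $\varepsilon>0$. It is NP-hard to distinguish instances with $U^*=0$ from instances in which every feasible strategy has $U^\kappa(\sigma)\ge(1/\mathrm e-\varepsilon)W$. This holds even with equal ranges, unit costs, perfect detectors and $b_2=1$.*

## 5. Final Remarks

A constant factor in the ranges removes the approximation barrier for network inspection, however heterogeneous the detectors are. For equal ranges the factor is exactly 3. For general ranges our constants are large and unoptimized, so those results settle a complexity question and are not yet a practical method. We have not tested them computationally.

Three questions remain open here. The first is the best factor for general ranges. The second is whether the multiplicative guarantee of Theorem 2 can be achieved with a budget that is never exceeded, since Theorem 3(ii) has an additive error. The third is whether the results extend to a detection probability that decays with distance.

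# Supplementary Material

## EC.1. Preliminary Results

**Proof of (2).** The first pair of inequalities follows from $z^A\le\xi$. Write $L=L_e^\kappa(S)$. If $L\ge A$, then $\phi(L)=0\le u_e^\kappa(S)$. Otherwise each contributing detector has $\ell_i<A$, hence $z^{\ell_i}\le1-p_i$, and again $\phi(L)\le u_e^\kappa(S)$.

By minimality, $1-p_i<z^{\ell_i-1}$ for every $i$. Therefore
$$u_e^\kappa(S)\le z^{L-n}\le\exp(\varepsilon/4)\,z^L\le(1+\varepsilon)(\phi(L)+\xi).\qquad\blacksquare$$

**Proof of Lemma 1.** We maintain numbers $v_-\le V$ and $v_+$, and a list $X$ of returned vectors. The invariant is that no $\rho\in Q$ has $\rho\cdot x\ge v_+$ for all $x\in X$. To start, pick $\rho_0\in Q$ and set $X=\{x(\rho_0)\}$, $v_-=\rho_0\cdot x(\rho_0)$ and $v_+=1+\max_{\rho\in Q}\rho\cdot x(\rho_0)$.

Let $v$ be the midpoint of $v_-$ and $v_+$. Run the ellipsoid method on the system consisting of $\rho\in Q$ and $\rho\cdot x\ge v$ for all vectors $x$ that the routine can return. At a query point $\rho\in Q$, call the routine.

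If $\rho\cdot x(\rho)\ge v$, then $v\le V$, so we stop the run and set $v_-=v$. Otherwise $x(\rho)$ supplies a violated inequality. If the run is never stopped, then after polynomially many queries it certifies that the inequalities received have no common solution (Grötschel et al. 1988, Chapter 6). We then set $v_+=v$ and let $X$ consist of the vectors received.

Repeat until $v_+-v_-\le\zeta$. By the minimax theorem, a convex combination $\bar x$ of $X$ satisfies $\max_{\rho\in Q}\rho\cdot\bar x<v_+\le V+\zeta$. Linear programming finds it. ∎

## EC.2. Proofs of Section 3

**Proof of Lemma 2.** For $j\ge1$ and $l\equiv j\pmod q$, let $P_j(e)$ be the total intensity of the detectors $i\in S_l$ that have scale at least $j$ and satisfy $e\in\mathcal C_i^\kappa$. Let $\mathcal Z_0$ consist of singletons.

To build $\mathcal Z_j$, choose in each part of $\mathcal Z_{j-1}$ a *candidate* that maximizes $P_j$. Scan the parts by nonincreasing value of $P_j$ at their candidates. A part that has not been absorbed starts a new part, whose head is its candidate. It absorbs every later unabsorbed part whose candidate is within distance $2R_j$ of this head. By construction, each head maximizes $P_j$ over its new part.

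(a) By induction, the parts of $\mathcal Z_{j-1}$ have diameter at most $8R_{j-1}=2R_j$. Every member of a new part is thus within $2R_j+2R_j$ of its head.

(b) Distinct heads are more than $2R_j$ apart. A detector of scale $j$ has $\kappa r_i\le R_j$, so $\mathcal C_i^\kappa$ contains at most one head.

(c) Fix $e$ and write $v_j=v(Z_j(e))$. If $j+q\le J$, then $v_j\in Z_{j+q}(e)$, so $P_{j+q}(v_j)\le P_{j+q}(v_{j+q})$. Hence
$$\ell(D(Z_j(e)))=P_j(v_j)-P_{j+q}(v_j)\ge P_j(v_j)-P_{j+q}(v_{j+q}),$$
where the terms with index above $J$ are zero. Summing over $j\equiv l$ gives at least $P_l(v_l)\ge P_l(e)=L_e^\kappa(S_l)$. ∎

**Proof of Lemma 3.** Proceed by increasing $j$. For fixed $j$, treat $a=A,A-1,\dots,0$ in this order. Initialize $y_j(\cdot,A)$ to zero. For $a<A$, initialize $y_j(\cdot,a)$ to the final value of $y_j(\cdot,a+1)$.

The initial values satisfy (S2). For $a=A$, this holds because $y_{j-1}\ge0$. For $a<A$, it follows from (S2) at $a+1$ and the inequality $y_{j-1}(e,a+t)\ge y_{j-1}(e,a+1+t)$.

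Now take the components one at a time, and raise $y_j(e,a)$ as far as (S2) permits. The constraint with $v=e$ and $t=0$ gives $y_j(e,a)\le y_{j-1}(e,a)$, so the increase is finite. It ends at a tight constraint $(v,a,t)$ with $e\in B_j(v)$ and $y_j(e,a)\ge y_{j-1}(e,a+t)$, since otherwise a further small increase would be possible. Later increases keep this constraint tight. This proves (S3), and the initialization gives (S1). For $a>A$, copy the values and pairs obtained at $A$.

All shares are integer combinations of prices and penalty values, and they lie between 0 and $\max_e g_e(0)$. Their encoding length is therefore polynomial. The number $J$ of scales is also polynomial in the input size. ∎

**Proof of Lemma 4.** Apply Lemma 2 to $O$ with $q=\kappa=1$. Put $t(Z)=\min\{A,\ell(D(Z))\}$ and $\bar a_j(e)=\sum_{j'>j}t(Z_{j'}(e))$. Since the partitions are nested, $\bar a_j$ is constant on each $Z\in\mathcal Z_j$, and on that part $\bar a_{j-1}=\bar a_j+t(Z)$.

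We have $Z\subseteq B_j(v(Z))$ by Lemma 2(a), and $\Lambda_j(v(Z),t(Z))\le\lambda(D(Z))$ by definition. Thus (S2) yields
$$\sum_{e\in Z}y_j(e,\bar a_j(e))\le\lambda(D(Z))+\sum_{e\in Z}y_{j-1}(e,\bar a_{j-1}(e)).$$
Sum over all parts and scales. By Lemma 2(b), each detector is counted at most once, so
$$\sum_e y_J(e,0)\le\lambda(O)+\sum_e g_e(\bar a_0(e)).$$
By Lemma 2(c), $\bar a_0(e)\ge\min\{A,L_e^1(O)\}$. Hence $g_e(\bar a_0(e))\le g_e(L_e^1(O))$. ∎

**Proof of Lemma 5.** *Cost.* Fix a scale $j$. The sets $B_j(v_e)$ of the leaders are disjoint, so each component is a payer of at most one leader.

Let $f$ be a payer of $e$. Both lie in $B_j(v_e)$, so $d(e,f)\le8R_j$ and $a^+(e)\ge a_j(f)$. Tightness of (S2), followed by (S1), gives
$$\lambda(D_e)=\sum_{f\text{ payer of }e}\big[y_j(f,a^+(e))-y_{j-1}(f,h(e))\big]\le\sum_{f\text{ payer of }e}\big[y_j(f,a_j(f))-y_{j-1}(f,a_{j-1}(f))\big].$$
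If $f$ is not a payer, then (S3) and (S1) give
$$y_{j-1}(f,a_{j-1}(f))=y_{j-1}(f,h(f))\le y_j(f,a^+(f))\le y_j(f,a_j(f)).$$
Summing over components and scales, we obtain
$$\lambda(S)+\sum_f g_f(a_0(f))\le\sum_f y_J(f,0).\tag{EC.1}$$

*Coverage.* We claim that at scale $j$, every component $f$ has a leader $e$ with
$$h(e)\ge a_{j-1}(f)\qquad\text{and}\qquad d(f,v_e)\le12R_j.$$
A payer takes the leader it pays. A leader that is not a payer takes itself. Any other $f$ was rejected because $B_j(v_f)$ meets $B_j(v_e)$ for an earlier leader $e$. In that case $h(e)\ge h(f)=a_{j-1}(f)$ and $d(f,v_e)\le4R_j+8R_j$. This proves the claim.

Choose $f'$ with $a_j(f')=a^+(e)$ and $d(e,f')\le8R_j$. Since $d(v_e,e)\le4R_j$, we get
$$a_{j-1}(f)\le a_j(f')+\ell(D_e),\qquad d(f,f')\le24R_j.$$

Start from any component $f_0$ and apply this step at scales $1,\dots,J$. It produces components $f_1,\dots,f_J$ and purchased sets $D^1,\dots,D^J$. The detectors in $D^j$ have scale $j$, and they all monitor a component $v^j$ with $d(f_{j-1},v^j)\le12R_j$. The sets $D^j$ are disjoint because their scales differ. Since $a_J\equiv0$, we have $a_0(f_0)\le\sum_j\ell(D^j)$. Moreover,
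$$d(f_0,v^j)\le12R_j+24\sum_{j'<j}R_{j'}\le20R_j.$$
Each $i\in D^j$ has $R_j<4r_i$, so $d(i,f_0)\le r_i+20R_j\le81r_i$. Thus $L_{f_0}^{81}(S)\ge a_0(f_0)$. The lemma follows from (EC.1), because penalties are nonincreasing. ∎

## EC.3. Proofs of Section 4

**Proof of Lemma 6.** For $\mu\ge0$, Theorem 1 with prices $\mu c_i$ returns a deployment $Y$ with
$$M(Y)\le\mathrm{OPT}(k)+\mu\,(k-c(Y)).\tag{EC.2}$$
If the output for $\mu=0$ costs at most $k$, use it as both $Y_1$ and $Y_2$. Otherwise, note that $\mathrm{OPT}(k)\le\sum_e g_e(0)$ and costs are integers. Hence (EC.2) forces $c(Y)\le k$ when $\mu=1+\sum_e g_e(0)$.

Bisection now gives prices $\mu_1>\mu_2$ with $\mu_1-\mu_2\le\zeta/(k+1)$, and outputs with $c(Y_1)\le k<c(Y_2)$. Choose $\theta$ so that $(1-\theta)c(Y_1)+\theta c(Y_2)=k$. Averaging (EC.2) gives
$$(1-\theta)M(Y_1)+\theta M(Y_2)\le\mathrm{OPT}(k)+(1-\theta)(k-c(Y_1))(\mu_1-\mu_2)\le\mathrm{OPT}(k)+\zeta.\qquad\blacksquare$$

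**Proof of Theorem 2.** Take $\xi=\delta/5$ and $\zeta=\xi W$. Given $\rho\in Q$, use the penalties $g_e=\pi_e\phi$. By (1) and (2), $\mathrm{OPT}(b_1)\le U^*$.

Lemma 6 returns a lottery over two deployments with expected cost at most $b_1$. By (2), its expected value of $\pi\cdot u^{81}$ is at most
$$(1+\varepsilon)(U^*+2\xi W)\le(1+\varepsilon)U^*+4\xi W.$$
The encoding length of this lottery is bounded independently of $\rho$, since $\theta$ depends only on $b_1$ and the two costs. Lemma 1 with tolerance $\xi W$ completes the proof. ∎

**Proof of Lemma 7.** Take $Y_1,Y_2,\theta$ from Lemma 6, and apply Lemma 2 to $Y_1,Y_2$ with $q=2$ and $\kappa=81$. A detector belonging to both deployments is treated as two copies.

If $i\in D(Z)$, call $Z$ the *territory* of $i$. Discard the detectors that have no territory. A detector of scale $j$ has $R_j<16\cdot81r_i$. So every $e$ in its territory satisfies
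$$d(i,e)\le81r_i+4R_j\le5265\,r_i.$$

*Pruning.* Order the detectors of $Y_l$ by decreasing scale, breaking ties in a fixed way. Keep $i$ if the earlier detectors of $Y_l$ whose territories contain that of $i$ have total intensity below $A$. Let $K_l(e)$ be the set of kept detectors of $Y_l$ whose territories contain $e$.

The territories containing $e$ are nested. Hence $K_l(e)$ is the shortest prefix of the detectors serving $e$ that reaches intensity $A$, or all of them if $A$ is never reached. By Lemma 2(c) and the definition of $\chi$,
$$\ell(K_l(e))\ge\min\{A,L_e^{81}(Y_l)\},\qquad c(K_l(e))\le\chi.$$
Any deployment containing $K_l(e)$ therefore has penalty at most $m_l(e):=g_e(L_e^{81}(Y_l))$ at $e$, under the range factor 5265.

*Charging.* Order $\mathcal E$ linearly so that every part is an interval. Charge each kept detector to the first component of its territory. Let $s_l(e)\le\chi$ be the total cost of the detectors of $Y_l$ charged to $e$. Put $C_l=\sum_e s_l(e)\le c(Y_l)$ and $M_l=\sum_e m_l(e)=M(Y_l)$.

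If one deployment is no worse than the other in both $C_l$ and $M_l$, return its kept detectors. Otherwise, after exchanging the two deployments and replacing $\theta$ by $1-\theta$ if needed, we have $\Delta C=C_2-C_1>0$ and $\Delta M=M_1-M_2>0$.

*Cutting.* The numbers
$$\psi(e)=\frac{s_2(e)-s_1(e)}{\Delta C}-\frac{m_1(e)-m_2(e)}{\Delta M}$$
sum to zero. Rotate the order cyclically so that it starts just after a largest partial sum. All partial sums of $\psi$ are then nonpositive.

Let $I$ be the shortest initial segment of the rotated order with $\sum_{e\in I}(s_2(e)-s_1(e))\ge\theta\Delta C$. Since $s_2(e)\le\chi$ and $\sum_{e\in I}\psi(e)\le0$,
$$\sum_{e\in I}(s_2(e)-s_1(e))\le\theta\Delta C+\chi,\qquad\sum_{e\in I}(m_1(e)-m_2(e))\ge\theta\Delta M.$$

Return
$$S=\bigcup_{e\in I}K_2(e)\ \cup\ \bigcup_{e\notin I}K_1(e).$$
Each component relies on only one of the two deployments, so no detector is counted twice in its intensity. The total penalty is at most $M_1-\theta\Delta M\le\mathrm{OPT}(k)+\zeta$.

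Suppose a detector of $Y_2$ is bought but is charged outside $I$. Its territory is an interval that begins outside $I$ and meets $I$, so it contains the first component of $I$. Such detectors cost at most $\chi$ in total. The same argument applies to $Y_1$ and the complement of $I$, which is also a cyclic interval. Hence
$$c(S)\le C_1+(\theta\Delta C+\chi)+2\chi\le k+3\chi.\qquad\blacksquare$$

**Proof of Lemma 8.** A *requirement* is a triple $(x,\hat r,h)$, where $x\in\mathcal E$, $\hat r$ is the range of some detector, and $h\in\{0,\dots,H\}$. A set satisfies it if its members that monitor $x$ and have range at least $\hat r$ have total intensity at least $h$.

Enumerate all systems of at most $(H/\tau)(H/\tau+1)$ requirements. For each satisfiable system, list a cheapest subset of $\mathcal V_1$ that satisfies it. Dynamic programming over the vector of partial intensities, truncated at $H$, finds this subset within the stated time.

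Now fix $G$. Components with $L_e^1(G)<\tau$ need no attention. For any other $e$, consider the members of $G$ that monitor $e$. Let $\hat r(e)$ be the least range such that those of range at most $\hat r(e)$ have intensity at least $\tau$. Let $h(e)$ be the intensity of those of range at least $\hat r(e)$, rounded down to a multiple of $\tau$. The members of range below $\hat r(e)$ have intensity below $\tau$, so $h(e)\ge L_e^1(G)-2\tau$.

For each of the at most $H/\tau+1$ values of $h$, scan the components with that value by nonincreasing $\hat r$. Make $e$ an *anchor* unless $d(e,x)\le2\hat r(x)$ for an earlier anchor $x$ with the same value.

For an anchor $x$, the members of $G$ that monitor $x$ and have range at most $\hat r(x)$ have intensity at least $\tau$. These sets are disjoint for distinct anchors with the same value. Indeed, a common member would place the later anchor within $2\hat r(x)$ of the earlier anchor $x$. So there are at most $H/\tau$ anchors for each value.

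The set $G$ satisfies the requirements $(x,\hat r(x),h(x))$ of all anchors. Let $G'$ be the set listed for this system, so that $c(G')\le c(G)$. Each component $e$ under consideration has an anchor $x$ with $h(x)=h(e)$ and $d(e,x)\le2\hat r(x)$. Every detector $i$ counted in the requirement of $x$ satisfies $d(i,e)\le r_i+2\hat r(x)\le3r_i$. Thus $L_e^3(G')\ge h(e)$. ∎

**Proof of Theorem 3.** (i) Repeat the proof of Theorem 2 with Lemma 7 in place of Lemma 6. It remains to bound $\chi$. Suppose $t-1$ detectors have total intensity $a<A$. Then
$$\xi<z^a\le(1-p_{\min})^{t-1}\le\exp(-p_{\min}(t-1)).$$
Hence $\chi\le\lceil\ln(1/\xi)/p_{\min}\rceil$, where $\xi=\delta/5$.

(ii) Let $\beta=\varepsilon/10$. Define the intensities with both accuracy parameters of Section 3.1 equal to $\beta$. Put $s=\lceil1/\beta\rceil$, $H=7sA$ and $\tau=4n$. Then $H/\tau=O(\beta^{-2}\log(1/\beta))$ and $z^{-2\tau}\le\exp(2\beta)$.

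*The response routine.* Sort $\mathcal V$ by nonincreasing $c_i/\ell_i$. Given $\rho\in Q$, try every combination of the following:

- a split of this order into a prefix $\mathcal V_1$ and a suffix $\mathcal V_2$;
- a set $G'$ from the list of Lemma 8 for $\mathcal V_1$;
- an integer $k\in\{0,\dots,b_1\}$.

For each combination, apply Lemma 7 to the detectors in $\mathcal V_2$, with budget $k$, tolerance $\beta W$ and penalties
$$g_e(a)=\pi_e\,\phi(L_e^3(G')+a).$$
Call the output $S'$, with $S'=\emptyset$ if $\mathcal V_2$ is empty. Among the sets $G'\cup S'$ of cost at most $b_1$, return one that minimizes $\pi\cdot u^{5265}$.

*A good combination.* By (1), some $O$ with $c(O)\le b_1$ has $\pi\cdot u^1(O)\le U^*$. Go through $O$ in the sorted order and form blocks, closing each block as soon as its intensity reaches $6A$. Each block has intensity below $7A$.

If fewer than $s$ blocks are completed, then $\ell(O)\le H$. In this case take $\mathcal V_1=\mathcal V$ and $O^-=O$.

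Otherwise, let $\mathcal V_1$ end with the last detector of the $s$-th block, and let $\eta$ be the ratio $c_i/\ell_i$ of that detector. For a block $F$, the difference $u_e^1(O\setminus F)-u_e^1(O)$ is the probability that an attack on $e$ is detected by $F$ and by no other detector of $O$. These events are disjoint for different blocks. So one of the first $s$ blocks, say $F$, satisfies
$$\pi\cdot u^1(O\setminus F)\le U^*+W/s.$$
Take $O^-=O\setminus F$. Removing $F$ saves a cost of at least $6A\eta$. By (3), this is at least $3\chi$, where $\chi$ is computed within $\mathcal V_2$.

In both cases, put $G=O^-\cap\mathcal V_1$ and $O'=O^-\cap\mathcal V_2$, with $\chi=0$ if $\mathcal V_2$ is empty. Then
$$\ell(G)\le H,\qquad c(G)+c(O')+3\chi\le b_1,\qquad\pi\cdot u^1(O^-)\le U^*+\beta W.$$
Consider the combination with this split, the set $G'$ that Lemma 8 provides for $G$, and $k=c(O')$. Lemma 7 gives $c(G'\cup S')\le b_1$. By Lemma 8 and (2),
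$$\phi\big(L_e^3(G')+L_e^1(O')\big)\le z^{L_e^1(O^-)-2\tau}\le\exp(2\beta)\big(u_e^1(O^-)+\beta\big).$$
Hence $\mathrm{OPT}(k)\le\exp(2\beta)(U^*+2\beta W)$.

The sets $G'$ and $S'$ are disjoint, so their intensities add. Lemma 7 and (2) then yield
$$\pi\cdot u^{5265}(G'\cup S')\le(1+\beta)\big[\exp(2\beta)(U^*+2\beta W)+2\beta W\big]\le U^*+8\beta W.$$
The last inequality uses $\beta\le1/20$ and $U^*\le W$. Lemma 1 with tolerance $\beta W$ completes the proof. The running time is dominated by the enumeration in Lemma 8. ∎

**Proof of Proposition 1.** Let $r$ be the common range, and fix $\rho\in Q$. A *clustering* is a map $v:\mathcal E\to\mathcal E$ such that $d(e,v(e))\le2r$ for all $e$, and distinct points of its image, called heads, are more than $2r$ apart. Associate with it the vector $x^v$ given by
$$x^v_{e'}=\sum_{e:\,v(e)=e'}\pi_e-\pi_{e'}.$$

Given $f\in[0,1]^{\mathcal E}$, repeatedly make the unassigned component of least $f$-value a head, and assign to it all unassigned components within distance $2r$. This clustering satisfies $f_{v(e)}\le f_e$ for all $e$, so $f\cdot x^v\le0$.

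Apply Lemma 1 on $[0,1]^{\mathcal E}$ with $V=0$. It produces polynomially many clusterings such that, for every $f$, one of them has $f\cdot x^v\le\delta W/2$. Take $f=u^1(O)$, where $O$ attains the minimum in (1). Then some listed clustering satisfies
$$\sum_e\pi_e\,u^1_{v(e)}(O)\le U^*+\delta W/2.$$

For each listed $v$, minimize $\sum_e\pi_eu^1_{v(e)}(S)$ subject to $c(S)\le b_1$. No detector monitors two heads, so two knapsack recursions solve this exactly. The first finds the least escape probability for each head and each cost. The second divides the budget among the heads.

Since $u_e^3(S)\le u^1_{v(e)}(S)$, the best deployment found has $\pi\cdot u^3(S)\le U^*+\delta W/2$. A second application of Lemma 1, now on $Q$ with tolerance $\delta W/2$, gives the strategy. ∎

**Proof of Proposition 2.** Feige (1998, Section 5) proved that, for every $\varepsilon>0$, it is NP-hard to distinguish the following two kinds of set systems. In the first, some $k$ sets cover all elements. In the second, any $k$ sets cover at most a $1-1/\mathrm e+\varepsilon$ fraction of the elements.

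Make each element a component of criticality 1. Make each set a perfect detector of range 1 and cost 1. Let $d$ be the distance in the incidence graph, truncated at 3, and put $b_1=k$ and $b_2=1$, so that $W=1$.

A detector and a component are at distance 1 or 3. A factor $\kappa<3$ therefore changes no monitoring set. In the first case, $U^*=0$. In the second, every deployment of cost at most $k$ misses at least a $1/\mathrm e-\varepsilon$ fraction of the components. Under any feasible strategy, some component is then missed with at least that probability. ∎
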